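\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\pvar}{p\text{-var}}

\begin{document}

\title{A short proof of the remainder estimate\\ for branched rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using bisection of intervals and Butcher's composition rule, we give an
elementary proof of Yang's bound on the Taylor remainder for differential
equations driven by branched rough paths. The proof gives a stronger bound,
whose constant grows only geometrically with the order of the expansion.
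\end{abstract}

\section{Introduction}

Lyons' theory of rough paths \cite{Lyons} gives a meaning to the equation
\[
dy_t=f(y_t)\,dx_t,\qquad y_0=\xi,
\]
when $x$ has only finite $p$-variation, by supplying the first $[p]$ iterated
integrals of $x$ as part of the data. Davie \cite{Davie} observed that a
solution can be characterized by its local Taylor expansion, and Friz and
Victoir \cite{FVEuler} estimated the remainder of this expansion for
geometric rough paths of any roughness. Boedihardjo, Lyons and Yang
\cite{BLY} made the dependence on the order of the expansion explicit.

For ordinary differential equations, Taylor expansions are naturally indexed
by rooted trees. Butcher \cite{Butcher} and Hairer and Wanner \cite{HW} showed
that composing two such expansions amounts to multiplying their coefficients
in a group, the character group of the Connes--Kreimer Hopf algebra
\cite{CK}. The branched rough paths of Gubinelli \cite{Gub} take values in a
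labeled version of this group. Boedihardjo \cite{Boe} proved that their
higher levels decay like a power of the tree factorial. Solutions can be
constructed by treating truncated expansions as approximate flows
\cite{Bailleul,Lejay}, and exact formulae for the remainders up to order
$[p]$ were recently found by Agabiti, Bonicelli and Zambotti \cite{ABZ}.

Yang \cite{Yang} bounded the remainder of every order $N\ge[p]$ for branched
rough differential equations, with the factor $N!/\big(\frac{N+1}{p}\big)!$.
That proof passes to the Grossman--Larson algebra and uses its freeness to
replace trees by words. It then approximates the solution along
sub-Riemannian geodesics, and runs a backward induction over words with the
neo-classical inequality. A similar method is applied to $\Pi$-rough paths in
\cite{YangPi}.

We give a proof that uses none of these tools. The factorials arise from the
passage to words. If one stays with trees, every quantity in the problem
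grows at most geometrically with $N$, and crude estimates suffice. The result
is a geometric bound on the remainder (Theorem \ref{thm:main}). It implies the
theorem of \cite{Yang} in full (Corollary \ref{cor:yang}), and improves its
order in $N$ when $p>1$ (Remark \ref{rem:compare}).

\section{Notations and Results}

Trees are finite, rooted and non-planar, and their vertices carry labels from
$\cL:=\{1,\dots,d\}$. The degree $|\tau|$ is the number of vertices of
$\tau$, and $T_\cL^N$ is the set of trees of degree $1,\dots,N$. The symmetry
factor $\sigma(\tau)$ is the number of automorphisms of $\tau$ that preserve
the root and the labels. We write $[\tau_1\cdots\tau_k]_a$ for the tree whose
root has label $a$ and carries the subtrees $\tau_1,\dots,\tau_k$, and
$\bullet_a$ when $k=0$.

An \emph{admissible cut} of $\tau$ is a set $c$ of edges, possibly empty, with
at most one edge on each path from the root. Removing $c$ leaves a tree
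$\tau_c$ that contains the root and a forest $\tau^c$ of $|c|$ other trees.
The truncated Butcher group $G_\cL^N$ consists of the real functions
$\tau\mapsto(a,\tau)$ on $T_\cL^N$, extended multiplicatively to forests, with
the product
\begin{equation}\label{eq:product}
(ab,\tau):=(a,\tau)+\sum_{c\text{ admissible}}(a,\tau^c)(b,\tau_c).
\end{equation}
We set $\|a\|:=\max_{\tau\in T_\cL^N}|(a,\tau)|^{1/|\tau|}$. By
multiplicativity, the maximum over forests used in \cite{Yang} has the same
value.

\begin{definition}
Let $p\ge1$, with integer part $[p]$. A \emph{branched $p$-rough path} is a
continuous map $X:[0,T]\to G_\cL^{[p]}$ such that, with
$X_{s,t}:=X_s^{-1}X_t$, the quantity
\[
\|X\|_{\pvar,[s,t]}:=\Big(\sup_{s=t_0<\dots<t_k=t}\ \sum_{i=0}^{k-1}
\|X_{t_i,t_{i+1}}\|^p\Big)^{1/p}
\]
is finite for $[s,t]=[0,T]$.
\end{definition}

A \emph{control} is a continuous function $w(s,t)\ge0$ of $0\le s\le t\le T$
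that satisfies $w(s,u)+w(u,t)\le w(s,t)$ for $s\le u\le t$. Sums of controls
are controls, and it is standard that $\|X\|_{\pvar,[s,t]}^p$ is one (cf.\
\cite[Proposition 5.8]{FVBook}). We write $D_{s,t}=o(w)$ if, for each
$\delta>0$, we have $\|D_{s,t}\|\le\delta w(s,t)$ whenever $w(s,t)$ is small
enough.

Let $f=(f_1,\dots,f_d)$ be $C^N$ vector fields on $\R^e$, and put
\[
\|f\|_N:=\max_{a\in\cL}\ \max_{0\le k\le N}\|d^kf_a\|_\infty ,
\]
where derivatives are measured in the operator norm of multilinear maps. The
elementary differentials are
\[
f(\bullet_a):=f_a,\qquad
f([\tau_1\cdots\tau_k]_a):=d^kf_a\big(f(\tau_1),\dots,f(\tau_k)\big).
\]

We take two facts from the general theory. Both are needed to make sense of
the statement, and both are used without any information on constants.

First, for each $N\ge[p]$ the increments of $X$ extend uniquely to those of a
continuous path of finite $p$-variation in $G_\cL^N$ \cite[Theorem 7.3]{Gub}.
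We denote them again by $X_{s,t}$, but $\|X\|_{\pvar}$ always refers to the
original path. Thus $X_{s,t}=X_{s,u}X_{u,t}$ in $G_\cL^N$, and for some control
$\varpi$ we have $|(X_{s,t},\tau)|\le\varpi(s,t)^{|\tau|/p}$. In particular,
\begin{equation}\label{eq:ext}
(X_{s,t},\tau)=o(\varpi)\qquad\text{for }[p]<|\tau|\le N.
\end{equation}

Second, a solution of $dy_t=f(y_t)\,dX_t$ satisfies, for some control $\varpi$,
\begin{equation}\label{eq:davie}
y_t-y_s-\sum_{\tau\in T_\cL^{[p]}}f(\tau)(y_s)\frac{(X_{s,t},\tau)}{\sigma(\tau)}
=o(\varpi).
\end{equation}
This is Davie's definition of a solution. It holds for the solutions in the
sense of \cite[Section 8.1]{Gub} considered in \cite{Yang}, because the sum is
the local approximation that defines the rough integral $\int_s^tf(y)\,dX$;
see also \cite[Proposition 3.8]{HK}. (The references \cite{Gub,HK} treat
H\"older paths. The time change $t\mapsto t+\|X\|_{\pvar,[0,t]}^p$ reduces our
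setting to theirs.) By adding the two controls, we may use the same $\varpi$
in \eqref{eq:ext} and \eqref{eq:davie}.

Define
\[
K_p:=\Big(2^{\frac1p-\frac1{[p]+1}}-1\Big)^{-1}\ge1 .
\]

\begin{theorem}\label{thm:main}
Let $p\ge1$, and let $N\ge[p]$ be an integer. Suppose that $X$ is a branched
$p$-rough path, that $\|f\|_N<\infty$, and that $y$ solves
$dy_t=f(y_t)\,dX_t$ in the sense of \eqref{eq:davie}. Then for all
$0\le s\le t\le T$,
\begin{equation}\label{eq:main}
\Big\|y_t-y_s-\sum_{\tau\in T_\cL^N}f(\tau)(y_s)
\frac{(X_{s,t},\tau)}{\sigma(\tau)}\Big\|
\le C_p\Big(24\,dK_p\,\|f\|_N\,\|X\|_{\pvar,[s,t]}\Big)^{N+1},
\end{equation}
where $C_p$ depends only on $p$.
\end{theorem}

Let $\lfloor\gamma\rfloor$ be the largest integer strictly below $\gamma$, and
write $x!:=\Gamma(x+1)$. For the space $\Lip(\gamma)$ of \cite{Lyons}, we need
only that its norm dominates $\|f\|_{\lfloor\gamma\rfloor}$.

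\begin{corollary}[{\cite[Theorem 2.5]{Yang}}]\label{cor:yang}
Let $\gamma>p\ge1$ and $N:=\lfloor\gamma\rfloor$. Suppose that $X$ is a branched
$p$-rough path, that $f$ is $\Lip(\gamma)$, and that $y$ is the solution of
$dy_t=f(y_t)\,dX_t$, $y_0=\xi$. Put
$\omega(s,t):=(48\,dK_p)^p\,\|f\|_{\Lip(\gamma)}^p\|X\|_{\pvar,[s,t]}^p$.
Then for all $0\le s\le t\le T$,
\[
\Big\|y_t-y_s-\sum_{\tau\in T_\cL^N}f(\tau)(y_s)
\frac{(X_{s,t},\tau)}{\sigma(\tau)}\Big\|
\le C_p\,N!\,\frac{\omega(s,t)^{\frac{N+1}{p}}}{\big(\frac{N+1}{p}\big)!}.
\]
\end{corollary}

\begin{remark}\label{rem:compare}
In \cite{Yang} the leading constant also depends on $d$ and $\omega(0,T)$.
Moreover, $N!/\big(\frac{N+1}{p}\big)!$ equals $(N!)^{1-1/p}$ up to geometric
factors, so \eqref{eq:main} is of strictly smaller order in $N$ when $p>1$.
The factorial order is described as optimal in \cite[Remark 2.7]{Yang}, on the
basis of separate bounds for the iterated derivatives of $f$ and for the
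iterated integrals. Theorem \ref{thm:main} shows that for $p>1$ the remainder
does not attain the product of these two bounds. It also shows that if
$M:=\sup_N\|f\|_N$ is finite, the Taylor series converges to $y_t-y_s$
whenever $24\,dK_pM\|X\|_{\pvar,[s,t]}<1$, for every $p\ge1$.
\end{remark}

\begin{remark}
The geometric order cannot be improved. Take $d=e=1$, $f=\cos$ and $y_0=0$,
and let $X$ be the canonical lift of $x_t=t$. Then $\|f\|_N=1$ and
$\|X\|_{\pvar,[0,t]}=t$ for all $N$ and $p$. For $s=0$, the sum in
\eqref{eq:main} is the Taylor polynomial of $y_t=\arctan(\sinh t)$, whose
series $\sum a_nt^n$ has radius of convergence $\pi/2$. Any valid constant in
front of $t^{N+1}$ is at least $|a_{N+1}|$, and $\limsup|a_n|^{1/n}=2/\pi$.
\end{remark}

The proof of Theorem \ref{thm:main} applies one bisection lemma twice, first
to the coefficients $(X_{s,t},\tau)$ and then to the remainder itself. The
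lemma is a standard form of the argument of Davie \cite{Davie} and Friz and
Victoir \cite{FVEuler}; it is used at order $[p]$ in \cite{YangPi}, for
instance. Comparing one step of an expansion with two steps is the usual
device of the flow approach \cite{Bailleul,Lejay}. Lemma \ref{lem:trees} is a
weak form of the theorem of \cite{Boe}, from which we borrow the idea of
giving each component of a forest a small weight. Lemma \ref{lem:butcher} is
the classical composition rule \cite{Butcher,HW}. We prove all of these
lemmas. What we add is the observation that they can be run directly at order
$N$ with geometric constants.

\section{Proofs}

Fix $p,N,X,f,y$ as in Theorem \ref{thm:main}, and write $K:=K_p$ and
$\lambda:=2^{-1/p}$. Fix also $\varepsilon>0$, which will tend to $0$ at the
end, and set
\[
w(s,t):=\|X\|_{\pvar,[s,t]}^p+\varepsilon\varpi(s,t),\qquad
\ell_{s,t}:=w(s,t)^{1/p}.
\]
Then $w$ is a control, and \eqref{eq:ext} and \eqref{eq:davie} hold with
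$o(w)$ in place of $o(\varpi)$. By continuity, each interval $[s,t]$ has a
\emph{midpoint} $u$, that is, a point with $w(s,u)=w(u,t)$. By
superadditivity, $\ell_{s,u}=\ell_{u,t}\le\lambda\ell_{s,t}$.

\begin{lemma}\label{lem:bisect}
Let $m>p$ and $A,b\ge0$. Let $D_{s,t}\ge0$ satisfy $D_{s,t}=o(w)$. Suppose that
for every subinterval $[s,t]$ of an interval $J$, with midpoint $u$,
\[
D_{s,t}\le(1+b\,\ell_{s,t})(D_{s,u}+D_{u,t})+A\,\ell_{s,t}^m .
\]
Then for every $[s,t]\subset J$,
\[
D_{s,t}\le\exp\Big(\frac{b\,\ell_{s,t}}{1-\lambda}\Big)
\frac{A\,\ell_{s,t}^m}{1-2\lambda^m}.
\]
\end{lemma}

\begin{proof}
Put $h:=\ell_{s,t}$. Bisecting $j$ times divides $[s,t]$ into $2^j$ intervals,
on each of which $\ell\le\lambda^jh$. Let $S_j$ be the sum of $D$ over these
intervals. Then $S_j\to0$ because $D=o(w)$, and
\[
S_j\le(1+b\lambda^jh)S_{j+1}+(2\lambda^m)^jAh^m .
\]
Iterate from $S_0=D_{s,t}$, using $2\lambda^m<1$ and
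$\prod_{j\ge0}(1+b\lambda^jh)\le\exp\big(bh/(1-\lambda)\big)$.
\end{proof}

\begin{lemma}\label{lem:trees}
For $\tau\in T_\cL^N$ and $s\le t$, we have
$|(X_{s,t},\tau)|\le K^{|\tau|-1}\ell_{s,t}^{|\tau|}$.
\end{lemma}

\begin{proof}
We use induction on $m:=|\tau|$. For $m\le[p]$ the bound follows from the
definition of $\ell$. Let $m\ge[p]+1$, and let $u$ be a midpoint of $[s,t]$. A
nonempty cut $c$ splits $\tau$ into $|c|+1$ smaller trees of total degree $m$,
so
\[
|(X_{s,u},\tau^c)(X_{u,t},\tau_c)|\le K^{m-1-|c|}(\lambda\ell_{s,t})^m .
\]
Put $\kappa:=1+K^{-1}$. The sum of $K^{-|c|}$ over all nonempty sets $c$ of
edges is $\kappa^{m-1}-1$. Hence \eqref{eq:product} gives
\[
|(X_{s,t},\tau)|\le|(X_{s,u},\tau)|+|(X_{u,t},\tau)|
+(\kappa^{m-1}-1)\lambda^mK^{m-1}\ell_{s,t}^m .
\]
By the choice of $K$, we have
$(\kappa^{m-1}+1)\lambda^m\le2(\kappa\lambda)^m=2^{1-m/([p]+1)}\le1$, that is,
$(\kappa^{m-1}-1)\lambda^m\le1-2\lambda^m$. In view of \eqref{eq:ext}, Lemma
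\ref{lem:bisect} with $b=0$ completes the induction.
\end{proof}

\begin{notation}
Put $r_{s,t}:=12\,dK\|f\|_N\,\ell_{s,t}$. For $1\le m\le N$, define the vector
fields
\[
g^m_{s,t}:=\sum_{|\tau|=m}f(\tau)\frac{(X_{s,t},\tau)}{\sigma(\tau)},\qquad
g_{s,t}:=\sum_{m=1}^Ng^m_{s,t}.
\]
\end{notation}

Each $f(\tau)$ has one factor for each vertex of $\tau$. By the product rule,
$d^kf(\tau)(v_1,\dots,v_k)$ is therefore a sum of $|\tau|^k$ terms, one for
each way of assigning a vertex to every $v_i$; the factor at a vertex is
differentiated in the directions assigned to it. When $v_i=f(\tau_i)$, such a
term is the elementary differential of the tree obtained by attaching each
$\tau_i$ to its assigned vertex.

\begin{lemma}\label{lem:fields}
For $1\le m\le N$ and $0\le k\le N+1-m$,
\[
\|d^kg^m_{s,t}\|_\infty\le m^k(r_{s,t}/3)^m .
\]
In particular, if $r_{s,t}\le1$, then $\|g_{s,t}\|_\infty\le r_{s,t}$ and
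$\|dg_{s,t}\|_\infty\le r_{s,t}$.
\end{lemma}

\begin{proof}
If $|\tau|=m$, then each of the $m^k$ terms of $d^kf(\tau)$ involves
derivatives of $f$ of order at most $m-1+k\le N$, and so has norm at most
$\|f\|_N^m$. There are at most $(4d)^m$ trees of degree $m$, since an unlabeled
tree is determined by the $2(m-1)$ up and down steps of a walk around it. The
first bound now follows from Lemma \ref{lem:trees} and $\sigma\ge1$. The other
two follow from $\sum_{m\ge1}m3^{-m}<1$.
\end{proof}

\begin{lemma}\label{lem:butcher}
For $s\le u\le t$ and $1\le m\le N$,
\[
g^m_{s,t}=g^m_{s,u}+\sum_{k\ge0}\frac1{k!}
\sum_{\substack{j_0+\dots+j_k=m\\ j_0,\dots,j_k\ge1}}
d^kg^{j_0}_{u,t}\big(g^{j_1}_{s,u},\dots,g^{j_k}_{s,u}\big).
\]
\end{lemma}

\begin{proof}
On a given set of $|\tau|$ vertices there are $|\tau|!/\sigma(\tau)$ trees
isomorphic to $\tau$. So, by \eqref{eq:product},
\[
m!\,(g^m_{s,t}-g^m_{s,u})=\sum_{\theta,c}(X_{s,u},\theta^c)(X_{u,t},\theta_c)f(\theta),
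\]
where $\theta$ runs over the trees with vertex set $\{1,\dots,m\}$ and $c$ over
their admissible cuts. Consider the pairs with $|c|=k$, and order the $k$
trees of $\theta^c$. This counts each pair $k!$ times. A pair with such an
ordering is the same as
\begin{enumerate}
\item[(i)] a list of trees $\tau_0,\dots,\tau_k$ whose vertex sets partition
$\{1,\dots,m\}$, where $\tau_0=\theta_c$, together with
\item[(ii)] for each $i\ge1$, a vertex of $\tau_0$ to which $\tau_i$ is attached.
\end{enumerate}
The sum of $f(\theta)$ over the choices in (ii) is
$d^kf(\tau_0)(f(\tau_1),\dots,f(\tau_k))$. The number of lists in (i) with
prescribed isomorphism types is $m!/(\sigma(\tau_0)\cdots\sigma(\tau_k))$.
Summing over the types and over $k$ gives the identity.
\end{proof}

\begin{lemma}\label{lem:defect}
Let $s\le u\le t$, and suppose $r:=r_{s,t}\le1/2$. Then for every $x\in\R^e$,
\[
\big\|g_{s,u}(x)+g_{u,t}\big(x+g_{s,u}(x)\big)-g_{s,t}(x)\big\|\le(2r)^{N+1}.
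\]
\end{lemma}

\begin{proof}
Put $v_j:=g^j_{s,u}(x)$ and $v:=v_1+\dots+v_N$. By Lemma \ref{lem:fields},
$\|v_j\|\le r^j$ and $\|v\|\le r$. By Lemma \ref{lem:butcher}, the vector to be
estimated is $E_1+\dots+E_N$, where, with $q:=N+1-m$,
\[
E_m:=g^m_{u,t}(x+v)-\sum_{k=0}^{q-1}\frac1{k!}\sum_{j_1+\dots+j_k<q}
d^kg^m_{u,t}(x)(v_{j_1},\dots,v_{j_k}).
\]
Expand $g^m_{u,t}(x+v)$ by Taylor's formula to degree $q-1$ in $v$. By Lemma
\ref{lem:fields}, the Taylor remainder is at most $\frac{m^q}{q!}(r/3)^mr^q$.
The Taylor term of degree $0$ cancels in $E_m$. From the term of degree $k$,
$1\le k<q$, only the tuples with $j_1+\dots+j_k\ge q$ survive. Since $2r\le1$,
\[
\sum_{j_1+\dots+j_k\ge q}r^{j_1+\dots+j_k}
\le(2r)^q\sum_{j_1,\dots,j_k\ge1}2^{-j_1-\dots-j_k}=(2r)^q ,
\]
so these tuples contribute at most $\frac{m^k}{k!}(r/3)^m(2r)^q$. As
$\sum_km^k/k!\le3^m$, we obtain
\[
\|E_m\|\le r^m(2r)^q=2^{-m}(2r)^{N+1}.
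\]
Summing over $m$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R_{s,t}:=y_t-y_s-g_{s,t}(y_s)$. By \eqref{eq:ext} and \eqref{eq:davie},
$R_{s,t}=o(w)$.

Suppose first that $r_{s,t}\le1/2$. For $u\in[s,t]$ put
$z:=y_s+g_{s,u}(y_s)=y_u-R_{s,u}$. Then
\[
R_{s,t}=R_{s,u}+R_{u,t}+\big[g_{u,t}(y_u)-g_{u,t}(z)\big]
+\big[g_{s,u}(y_s)+g_{u,t}(z)-g_{s,t}(y_s)\big].
\]
Lemma \ref{lem:fields} bounds the first bracket by $r_{s,t}\|R_{s,u}\|$, and
Lemma \ref{lem:defect} bounds the second. Thus
\[
\|R_{s,t}\|\le(1+r_{s,t})\big(\|R_{s,u}\|+\|R_{u,t}\|\big)+(2r_{s,t})^{N+1}.
\]
The same inequality holds on every subinterval of $[s,t]$, and $r$ is a
constant multiple of $\ell$. Lemma \ref{lem:bisect} with $m=N+1\ge[p]+1$ gives
\begin{equation}\label{eq:small}
\|R_{s,t}\|\le C\,(2r_{s,t})^{N+1},\qquad
C:=\frac{\exp\big(1/(1-\lambda)\big)}{1-2\lambda^{[p]+1}}.
\end{equation}

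Suppose now that $r:=r_{s,t}>1/2$. Bisect $[s,t]$ $j$ times, where $j$ is the
least integer with $\lambda^jr\le1/2$. The number of pieces is
$2^j<2(2r)^p\le2(2r)^{N+1}$. By \eqref{eq:small} and Lemma \ref{lem:fields},
the increment of $y$ over each piece is at most $C+1$. Also
$\|g_{s,t}\|_\infty\le\sum_{m=1}^N(r/3)^m\le(2r)^{N+1}$. Therefore
\[
\|R_{s,t}\|\le\|y_t-y_s\|+\|g_{s,t}\|_\infty\le(2C+3)(2r_{s,t})^{N+1}.
\]

The last bound holds in both cases. Letting $\varepsilon\to0$ gives
\eqref{eq:main} with $C_p:=2C+3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:yang}]
We have $N\ge[p]$ and $\|f\|_N\le\|f\|_{\Lip(\gamma)}$. So Theorem
\ref{thm:main} bounds the remainder by $C_p2^{-(N+1)}\omega(s,t)^{(N+1)/p}$.
Since $1<\frac{N+1}{p}\le N+1$ and $x!$ is increasing for $x\ge1$, we have
$\big(\frac{N+1}{p}\big)!\le(N+1)!\le2^{N+1}N!$. Hence
$2^{-(N+1)}\le N!/\big(\frac{N+1}{p}\big)!$, as required.
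\end{proof}

\end{document}
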